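\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\Z}{\mathbb{Z}}

\newenvironment{proof}{\par\noindent{\bf Proof.}}{$\qed$\par\bigskip}
\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}
\begin{document}

\title{Solutions of the Yang-Baxter equation from the Cayley graph of a
left brace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Bachiller, Ced\'o and Jespers
which constructs all the involutive non-degenerate set-theoretic
solutions of the Yang-Baxter equation with a prescribed permutation
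brace, finite or infinite. The proof reads the paths of one graph in two
ways, and it needs neither the structure group nor extensions of braces.
\end{abstract}

\section{Introduction}

The quantum Yang-Baxter equation, which has its origin in mathematical
physics, asks for linear operators $R$ on the tensor square of a vector
space such that
$$R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}.$$
Drinfeld \cite{drinfeld} proposed to look at the operators induced by a
map from $X\times X$ to itself, where $X$ is a basis. The systematic
study of the involutive non-degenerate solutions of this kind began with
Gateva-Ivanova and Van den Bergh \cite{GIVdB} and with Etingof, Schedler
and Soloviev \cite{ESS}. Such a solution $(X,r)$ has a structure group
$G(X,r)$ and a permutation group $\mathcal{G}(X,r)$, and both are left
braces in the sense of Rump \cite{rump2}.

Bachiller, Ced\'o and Jespers showed how to go back from the brace to
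the solutions. Their theorem \cite[Theorem~3.1]{BCJ} lists the solutions
with $\mathcal{G}(Y,s)\cong G$ in terms of orbits in the left brace $G$
and subgroups of their stabilizers. It has become a standard tool for
classifying solutions; see \cite{DW} for a recent application.

In this article we give a simpler proof of that theorem. The solution is
to be defined on a set $Y$ which indexes a family of generators of $G$.
The groups $(G,\cdot)$ and $(G,+)$ have the same Cayley graph with
respect to this family, so each edge has two names in $Y$: a
multiplicative one, its \emph{label}, and an additive one, its
\emph{direction}. Applying $s$ to two consecutive labels of a path just
interchanges the two directions. The paths which \emph{end} at a fixed
vertex are parametrized by their labels and also by their directions,
and this one bijection gives involutivity, the braid relation and
non-degeneracy together. The same graph identifies the permutation
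brace.

We now compare this with previous work. The proof in \cite{BCJ} makes
the free abelian group $\Z^{(Y)}$ into a left brace by an extension
theorem \cite[Theorem~2.1]{bracesp3}, restricts to $Y$ the solution
associated with that brace \cite[Lemma~2]{CJO}, and identifies the brace
with $G(Y,s)$. Bachiller \cite[Theorem~3.19]{skew} extended the theorem
to skew left braces, building on Soloviev's theory of structure groups,
and Rump \cite{rump3} treated the uniconnected solutions in the
language of coverings of cycle sets. The closest work is
\cite[Section~2.5]{ESS}, where our Proposition~\ref{key} is stated in
terms of bijective cocycles. The shortest earlier route to it that we
know adapts \cite[Section~2.4]{ESS}, and it treats the axioms
separately. For non-degeneracy, one inverts a diagonal map $T$ by a
cocycle computation and proves that $T$ intertwines the two families of
maps of the solution. For the braid relation, one checks three
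components \cite[Propositions~2.1 and~2.2]{ESS}, or passes to cycle sets
\cite{rump1}, or conjugates by the map $J_3$ of
\cite[Proposition~1.7]{ESS}, as in \cite[Lemma~1.2]{Militaru}. Here all
these verifications are replaced by a single bijection, which is
invertible simply because $G$ is a group for both operations.

The picture that we use is not new. It underlies the $I$-structures of
\cite{GIVdB} and the calculus of Dehornoy \cite{Dehornoy}, and
Ballester-Bolinches, Esteban-Romero, Fuster-Corral and Meng \cite{BEFM}
described the sum of $\mathcal{G}(X,r)$, for a given solution, by
relabelling its Cayley graph. The idea of conjugating a solution to the
flip comes from \cite{ESS}. Our contribution is to use the graph before
$s$ is known to be a solution, and to fix the final vertex of the paths,
so that non-degeneracy comes with the other axioms.

The paper is organized as follows. Section~2 contains the definitions
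and the argument with paths. Section~3 completes the proof of the
theorem by decomposing a $G$-set into orbits. The remaining sections are
complements. In Section~4 we deduce the isomorphism criterion
\cite[Theorem~4.1]{BCJ}. In Section~5 we reprove the classical fact that
$\mathcal{G}(X,r)$ is a left brace, which the statement of the theorem
presupposes. Thus no result about braces or solutions is taken on trust.

\section{Preliminary results}

\begin{definition}
A left brace is a set $G$ with an abelian group structure $(G,+)$ and a
group structure $(G,\cdot)$ such that
\begin{equation}\label{brace}
a(b+c)+a=ab+ac\quad\mbox{for all }a,b,c\in G.
\end{equation}
\end{definition}

Taking $b=c=0$ shows that $0=1$. Put $\lambda_a(b)=ab-a$. This map is
additive by (\ref{brace}), so
$\lambda_a\lambda_b(c)=\lambda_a(bc)-\lambda_a(b)=\lambda_{ab}(c)$.
Hence $\lambda$ is an action of $(G,\cdot)$ on $(G,+)$.

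A $G$-set is a set $Y$ with a left action $(g,y)\mapsto g(y)$ of
$(G,\cdot)$. A map $f\colon Y\to G$, $y\mapsto f_y$, is
\emph{equivariant} if $f_{g(y)}=\lambda_g(f_y)$, that is, if
\begin{equation}\label{equiv}
gf_y=g+f_{g(y)}\quad\mbox{for all }g\in G,\ y\in Y.
\end{equation}

\begin{definition}\label{graph}
Let $G$ be a group acting on a set $Y$, and let $f\colon Y\to G$ be a
map. The directed graph $\Gamma$ has vertex set $G$ and, for each
$(g,y)\in G\times Y$, one edge from $g$ to $gf_y$. The label of this
edge is $y$, and its direction is $g(y)$.
\end{definition}

Loops and multiple edges are allowed. A path is any finite sequence of
edges, each starting where the previous one ends. Condition
(\ref{equiv}) says that an edge with direction $p$ which starts at $g$
ends at $g+f_p$.

\begin{proposition}\label{edges}
Let $G$ be a left brace, $Y$ a $G$-set and $f\colon Y\to G$ an
equivariant map.
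\begin{enumerate}[(a)]
\item At each vertex of $\Gamma$, exactly one edge with a given label
starts and exactly one ends. The same holds for a given direction.
\item $f(Y)$ generates $(G,\cdot)$ if and only if it generates $(G,+)$.
\item In that case, no other sum makes the group $(G,\cdot)$ a left
brace satisfying (\ref{equiv}).
\end{enumerate}
\end{proposition}

\begin{proof}
(a) This is clear for the edges starting at $g$, since $g$ permutes $Y$.
An edge with label $y$ ends at $g$ if and only if it starts at
$gf_y^{-1}$, and an edge with direction $p$ ends at $g$ if and only if
it starts at $g-f_p$.

(b) By (a), both conditions say that $\Gamma$ is connected as an
undirected graph.

(c) Adding $\pm f_p$ means following the edge with direction $p$
forwards or backwards, and Definition~\ref{graph} does not involve the
sum. So $h=0\pm f_{p_1}\pm\dots\pm f_{p_n}$ and
$g+h=g\pm f_{p_1}\pm\dots\pm f_{p_n}$ are the same for any two such
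sums, and every $h\in G$ has this form.
\end{proof}

Let $X$ be a set and let $r\colon X^2\to X^2$ be a map, written
$r(x,y)=(\sigma_x(y),\gamma_y(x))$. We denote by $r_{i,i+1}$ the map
which applies $r$ to the components $i$ and $i+1$ of $X^n$.

\paragraph{Convention:} We call $(X,r)$ a \emph{solution of the YBE} if
it is involutive ($r^2=\id$), it satisfies the braid relation
$r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}$, and it is non-degenerate (all
the $\sigma_x$ and $\gamma_y$ are bijective).

\bigskip
Involutivity gives $\gamma_y(x)=\sigma^{-1}_{\sigma_x(y)}(x)$. Hence a
bijection $F$ between solutions $(X,r)$ and $(X',r')$ is an isomorphism,
that is, $(F\times F)r=r'(F\times F)$, if and only if
$F\sigma_x=\sigma'_{F(x)}F$ for all $x\in X$.

The permutation group of a solution is
$\mathcal{G}(X,r)=\langle\sigma_x\mid x\in X\rangle\leq\Sym_X$. It is a
left brace for which $x\mapsto\sigma_x$ is equivariant:
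\begin{equation}\label{perm}
g\sigma_x=g+\sigma_{g(x)}\quad\mbox{for all }g\in\mathcal{G}(X,r),\
x\in X.
\end{equation}
By Proposition~\ref{edges}(c), this property determines the sum, so we
may take it as the definition.\footnote{This is the sum used in
\cite{BCJ}. There it is the image of the sum of $G(X,r)$ under the
projection $\phi$ with $\phi(x)=\sigma_x$. In $G(X,r)$ one has
$ax=a+\phi(a)(x)$ by construction, and applying $\phi$ gives
(\ref{perm}).} A direct proof of its existence is given in
Proposition~\ref{sum}.

The next result is the main step.

\begin{proposition}\label{key}
Let $G$ be a left brace, $Y$ a $G$-set and $f\colon Y\to G$ an
equivariant map. Then
$$s(x,y)=\bigl(f_x(y),\,f^{-1}_{f_x(y)}(x)\bigr)$$
defines a solution $(Y,s)$ of the YBE. If the action is faithful and
$f(Y)$ generates $(G,+)$, then the action $G\to\Sym_Y$ is an isomorphism
of left braces from $G$ onto $\mathcal{G}(Y,s)$.
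\end{proposition}

\begin{proof}
By Proposition~\ref{edges}(a), applied backwards from the vertex $1$,
there is exactly one path ending at $1$ with a given sequence of labels,
and exactly one with a given sequence of directions. So passing from the
labels of such a path to its directions is a bijection
$D_n\colon Y^n\to Y^n$.

Let $s(x,y)=(u,v)$, that is, $u=f_x(y)$ and $x=f_u(v)$. Starting at any
vertex $g$, the path with labels $x,y$ has directions $p=g(x)$ and
$q=gf_x(y)$, while the path with labels $u,v$ has directions $g(u)=q$
and $gf_u(v)=p$. Both end at $g+f_p+f_q$. Hence one can replace the
other inside a longer path, leaving the remaining edges as they are.
Writing $\tau(p,q)=(q,p)$, we have shown that
$$D_n\,s_{i,i+1}=\tau_{i,i+1}\,D_n.$$
Since $\tau$ is involutive and satisfies the braid relation, the same is
true of $s$.

Now choose $g$ so that the two paths above end at $1$. Their last edges
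show that $q=D_1(y)$ and $p=D_1(v)$, so
$$D_2(x,y)=(D_1(v),D_1(y)).$$
Hence $(x,y)\mapsto(v,y)$ is bijective, which says that $x\mapsto v$ is
bijective for each $y$. As each $f_x$ also permutes $Y$, the map $s$ is
non-degenerate.

For the last statement, regard $(G,\cdot)$ as a subgroup of $\Sym_Y$. It
equals $\mathcal{G}(Y,s)$ by Proposition~\ref{edges}(b), and the two
sums agree by (\ref{perm}) and Proposition~\ref{edges}(c).
\end{proof}

The bijection can be written down, although the proof does not need it.
If $D_n(y_1,\dots,y_n)=(p_1,\dots,p_n)$, then $p_i=g_i(y_i)$, where
$$g_i=(f_{y_i}\cdots f_{y_n})^{-1}=-(f_{p_i}+\dots+f_{p_n})$$
is the initial vertex of the $i$th edge. The first expression gives
$D_n$ and the second gives $D_n^{-1}$. Up to exchanging left and right,
$D_1$ is the map $T$ of \cite{ESS}, and the paths \emph{starting} at $1$
would give their map $J_n$.

\section{Construction of solutions}

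It remains to describe the $G$-sets with an equivariant map by means of
cosets. As in \cite{BCJ}, this is done with the orbit-stabilizer
theorem. For a subgroup $K$ of $(G,\cdot)$, the kernel of the action on
the set of left cosets $G/K$ is $\core(K)=\bigcap_{g\in G}gKg^{-1}$.

\begin{theorem}[Bachiller, Ced\'o and Jespers]\label{main}
Let $G$ be a left brace, and let $X$ be a $\lambda$-invariant subset
which generates $(G,+)$. Let $X_i$, for $i\in I$, be the orbits in $X$,
and choose $x_i\in X_i$. For each $i\in I$, let $(K_{i,j})_{j\in J_i}$
be a nonempty family of subgroups of the stabilizer $\St(x_i)$, and
assume that $\bigcap_{i,j}\core(K_{i,j})=\{1\}$. On the disjoint union
$Y=\bigsqcup_{i\in I}\bigsqcup_{j\in J_i}G/K_{i,j}$ define
$$s(x,y)=\bigl(f_x(y),\,f^{-1}_{f_x(y)}(x)\bigr),\quad\mbox{where}\quad
f_{gK_{i,j}}(g'K_{i',j'})=\lambda_g(x_i)\,g'K_{i',j'}.$$
Then $(Y,s)$ is a solution of the YBE, and $\mathcal{G}(Y,s)\cong G$ as
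left braces.

Conversely, every solution $(Z,t)$ of the YBE such that
$\mathcal{G}(Z,t)\cong G$ as left braces is isomorphic to a solution
obtained in this way.
\end{theorem}

\begin{proof}
The action of $G$ on $Y$ by left multiplication is faithful, by the
condition on the cores. The element $f_{gK_{i,j}}=\lambda_g(x_i)$ of $G$
is well defined because $K_{i,j}\leq\St(x_i)$. The map $f$ is
equivariant because $\lambda$ is an action, and its image is $X$ because
no $J_i$ is empty. So the first part follows from
Proposition~\ref{key}.

For the converse, identify $G$ with the left brace $\mathcal{G}(Z,t)$.
Then $Z$ is a faithful $G$-set, and $z\mapsto\sigma_z$ is equivariant by
(\ref{perm}). Its image $X$ is therefore $\lambda$-invariant, and it
generates $(G,+)$ by Proposition~\ref{edges}(b). Choose an element $x_i$
in each orbit $X_i$ of $X$. Every orbit of $Z$ is mapped onto some
$X_i$; let $(Z_{i,j})_{j\in J_i}$ be the nonempty family of those mapped
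onto $X_i$. Choose $z_{i,j}\in Z_{i,j}$ with $\sigma_{z_{i,j}}=x_i$, and
put $K_{i,j}=\St(z_{i,j})$. By equivariance, $K_{i,j}\leq\St(x_i)$. The
map
$$F\colon Y=\bigsqcup_{i,j}G/K_{i,j}\longrightarrow Z,\qquad
F(gK_{i,j})=g(z_{i,j}),$$
is an isomorphism of $G$-sets. In particular $Y$ is faithful, which is
the condition on the cores. For $x=gK_{i,j}$ we have
$\sigma_{F(x)}=\lambda_g(x_i)=f_x$ in $G$. Hence
$F(f_x(y))=\sigma_{F(x)}(F(y))$ for all $y\in Y$, and $F$ is an
isomorphism from $(Y,s)$ to $(Z,t)$.
\end{proof}

\section{Isomorphism of solutions}

The criterion \cite[Theorem~4.1]{BCJ} also has a short proof, because
Proposition~\ref{key} says that the isomorphism $G\cong\mathcal{G}(Y,s)$
is the action itself. Let $G_i$, for $i\in I$, be all the
$\lambda$-orbits of a left brace $G$, and fix $x_i\in G_i$. Let
$(Y_1,s_1)$ and $(Y_2,s_2)$ be two solutions given by
Theorem~\ref{main} with these representatives, say
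$$Y_1=\bigsqcup_{i\in I_1}\bigsqcup_{k\in A_i}G/K_{i,k},\qquad
Y_2=\bigsqcup_{j\in I_2}\bigsqcup_{l\in B_j}G/L_{j,l},$$
where $I_1,I_2\subseteq I$. Let $f\colon Y_1\to G$ and
$f'\colon Y_2\to G$ be their equivariant maps.

\begin{theorem}[Bachiller, Ced\'o and Jespers]\label{isomorphism}
We have $(Y_1,s_1)\cong(Y_2,s_2)$ if and only if there are an
automorphism $\psi$ of the left brace $G$, bijections
$\alpha\colon I_1\to I_2$ and $\beta_i\colon A_i\to B_{\alpha(i)}$, and
elements $z_{i,k}\in G$ such that, for all $i\in I_1$ and $k\in A_i$,
$$\psi(x_i)=\lambda_{z_{i,k}}(x_{\alpha(i)}),\qquad
\psi(K_{i,k})=z_{i,k}L_{\alpha(i),\beta_i(k)}z_{i,k}^{-1}.$$
\end{theorem}

\begin{proof}
Let $F\colon Y_1\to Y_2$ be an isomorphism of solutions. Conjugation by
$F$ is an isomorphism $\mathcal{G}(Y_1,s_1)\to\mathcal{G}(Y_2,s_2)$ of
groups, and also of left braces, since the sums are determined by
(\ref{perm}). By Proposition~\ref{key}, it corresponds to an
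automorphism $\psi$ of the left brace $G$ such that
\begin{equation}\label{pair}
F(g(y))=\psi(g)(F(y)),\qquad f'_{F(y)}=\psi(f_y)
\qquad(g\in G,\ y\in Y_1).
\end{equation}
So $F$ carries orbits onto orbits, and $F(K_{i,k})=z_{i,k}L_{j,l}$ for
some $z_{i,k}\in G$ and some bijection $(i,k)\mapsto(j,l)$. Taking
$y=K_{i,k}$ in (\ref{pair}) gives
$\psi(K_{i,k})=z_{i,k}L_{j,l}z_{i,k}^{-1}$, by comparing stabilizers,
and $\psi(x_i)=\lambda_{z_{i,k}}(x_j)$. Since $\psi$ permutes the
$\lambda$-orbits, $\psi(G_i)=G_j$, and so $j=\alpha(i)$ for an injective
map $\alpha$. As $(i,k)\mapsto(j,l)$ is bijective and no $B_j$ is empty,
$\alpha$ and the maps $\beta_i\colon k\mapsto l$ are bijective.

Conversely, given such data, put
$F(gK_{i,k})=\psi(g)z_{i,k}L_{\alpha(i),\beta_i(k)}$. This is a
well-defined bijection, because $\psi(K_{i,k})$ is the stabilizer of
$z_{i,k}L_{\alpha(i),\beta_i(k)}$. The first equality in (\ref{pair}) is
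clear, and the second holds because
$\lambda_{\psi(g)z_{i,k}}(x_{\alpha(i)})=\lambda_{\psi(g)}(\psi(x_i))
=\psi(\lambda_g(x_i))$. Together they give
$F(f_x(y))=f'_{F(x)}(F(y))$.
\end{proof}

\section{The sum of the permutation group}

The existence of the left brace $\mathcal{G}(X,r)$ is usually deduced
from the bijective $1$-cocycle on the structure group \cite{ESS}. For
completeness, we obtain it from $\Gamma$, in the spirit of \cite{BEFM}.
The proof uses none of the previous propositions.

\begin{proposition}\label{sum}
Let $(X,r)$ be a solution of the YBE. Then the group
$G=\mathcal{G}(X,r)$ has a structure of left brace satisfying
(\ref{perm}).
\end{proposition}

\begin{proof}
Let $\Gamma$ be the graph of the map $x\mapsto\sigma_x$, and let
$t_p(g)=g\sigma_{g^{-1}(p)}$ be the end of the edge with direction $p$
which starts at $g$. If $r(x,y)=(u,v)$, then involutivity and the first
component of the braid relation give
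$$\sigma_u(v)=x,\qquad\gamma_v(u)=y,\qquad
\sigma_x\sigma_y=\sigma_u\sigma_v.$$
So if a path from $g$ has directions $p,q$ and labels $x,y$, then the
path from $g$ with labels $u,v$ has directions $q,p$ and the same end.
Hence $t_pt_q=t_qt_p$.

With the same notation, $u=x$ implies $\sigma_x(v)=\sigma_x(y)$, and
$v=y$ implies $\gamma_y(u)=\gamma_y(x)$. By non-degeneracy,
$\sigma_x(y)=x$ is therefore equivalent to $\gamma_y(x)=y$, and for each
$y$ it holds for exactly one $x$. In other words,
$x\mapsto\sigma_x^{-1}(x)$ is bijective. The edge with label $x$ ending
at $g$ has direction $g\sigma_x^{-1}(x)$, so exactly one edge with
direction $p$ ends at $g$. Hence $t_p$ is bijective.

Thus the $t_p$ generate an abelian subgroup $A$ of $\Sym_G$. It is
transitive because $\Gamma$ is connected, so it is regular. Transport
its group law to $G$ by the bijection $t\mapsto t(1)$. We get an abelian
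group $(G,+)$ with $0=1$ whose translations are the elements of $A$. In
particular $t_p(g)=g+\sigma_p$, and $p=g(x)$ gives (\ref{perm}).

Finally, $a\,t_p(b)=t_{a(p)}(ab)$ for all $a,b\in G$, so left
multiplication by $a$ normalizes $A$. Thus, given $a,c\in G$, there is
$c'\in G$ such that $a(b+c)=ab+c'$ for all $b\in G$. Taking $b=0$ gives
$c'=ac-a$, which proves (\ref{brace}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{bracesp3} D. Bachiller, Classification of braces of order
$p^3$, J. Pure Appl. Algebra 219 (2015), 3568--3603.

\bibitem{skew} D. Bachiller, Solutions of the Yang-Baxter equation
associated to skew left braces, with applications to racks, J. Knot
Theory Ramifications 27 (2018), 1850055; arXiv:1611.08138.

\bibitem{BCJ} D. Bachiller, F. Ced\'o and E. Jespers, Solutions of the
Yang-Baxter equation associated with a left brace, J. Algebra 463
(2016), 80--102. Numbering as in arXiv:1503.02814.

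\bibitem{BEFM} A. Ballester-Bolinches, R. Esteban-Romero,
N. Fuster-Corral and H. Meng, The structure group and the permutation
group of a set-theoretic solution of the quantum Yang-Baxter equation,
Mediterr. J. Math. 18 (2021).

\bibitem{CJO} F. Ced\'o, E. Jespers and J. Okni\'nski, Braces and the
Yang-Baxter equation, Comm. Math. Phys. 327 (2014), 101--116.

\bibitem{DW} A. Darlington and M. Wiertel, Indecomposable solutions with
permutation brace of size $p^3$ and permutation braces of small sizes,
arXiv:2607.09898.

\bibitem{Dehornoy} P. Dehornoy, Set-theoretic solutions of the
Yang-Baxter equation, RC-calculus, and Garside germs, Adv. Math. 282
(2015), 93--127.

\bibitem{drinfeld} V. G. Drinfeld, On some unsolved problems in quantum
group theory, in: Quantum Groups, Lecture Notes in Math. 1510, Springer,
Berlin, 1992, 1--8.

\bibitem{ESS} P. Etingof, T. Schedler and A. Soloviev, Set-theoretical
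solutions to the quantum Yang-Baxter equation, Duke Math. J. 100 (1999),
169--209. Numbering as in arXiv:math/9801047.

\bibitem{GIVdB} T. Gateva-Ivanova and M. Van den Bergh, Semigroups of
$I$-type, J. Algebra 206 (1998), 97--112.

\bibitem{Militaru} G. Militaru, When does a solution of the
set-theoretic braid equation arise from a skew left brace?,
arXiv:2612.11635.

\bibitem{rump1} W. Rump, A decomposition theorem for square-free unitary
solutions of the quantum Yang-Baxter equation, Adv. Math. 193 (2005),
40--55.

\bibitem{rump2} W. Rump, Braces, radical rings, and the quantum
Yang-Baxter equation, J. Algebra 307 (2007), 153--170.

\bibitem{rump3} W. Rump, The classification of nondegenerate
uniconnected cycle sets, Pacific J. Math. 323 (2023), no.~1,
doi:10.2140/pjm.2023.323.205.

\end{thebibliography}

\end{document}
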